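\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\et}{\bm\eta}
\newcommand{\sig}{\bm\sigma}
\newcommand{\bchi}{\bm\chi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bPsi}{\bm\Psi}
\newcommand{\X}{\mathbf X}
\newcommand{\V}{\mathbf V}
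\newcommand{\Sh}{\mathbf S_h}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat{\bu}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks

\title{Optimal $L^2$ error analysis of unconditionally stable loosely coupled schemes of arbitrary order for thin-structure interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loosely coupled schemes for a viscous incompressible fluid bounded by a thin elastic wall avoid iterations between the two solvers, but it is difficult to make them both stable and highly accurate. Li, Sun, Xie and Yu proved the $L^2$ error bound $O(\tau+h^{r+1})$ for such a scheme with finite elements of degree $r\ge2$. For every $k\ge2$ we construct a scheme of order $k$ in time that uses one Stokes solve and $\lceil k/2\rceil$ solves on the wall per step. It is unconditionally stable, with a stability constant independent of the physical parameters and of the final time. For every $r\ge1$ and $2\le k\le r+1$ we prove the error bound $O(\tau^k+h^{r+1})$ in the $L^\infty(0,T;L^2)$ norm for the fluid velocity, its trace and the displacement, with no relation between $\tau$ and $h$. The scheme combines a resolvent filter on the wall with specially designed multistep formulas. The analysis uses only stationary Ritz projections.
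\end{abstract}

\section{Introduction}

The interaction of an incompressible fluid with a thin elastic wall is a basic model of flow in compliant vessels. We study the linear problem
\begin{equation}\label{model}
\left\{\begin{aligned}
\rho_f\partial_t\bu-\nabla\cdot\sig(\bu,p)&=\mathbf f,\qquad \nabla\cdot\bu=0 &&\text{in }(0,T)\times\Omega,\\
\rho_s\epsilon_s\partial_{tt}\et-\Ls\et&=-\sig(\bu,p)\bn+\mathbf f_s &&\text{on }(0,T)\times\Sigma,\\
\partial_t\et&=\bu &&\text{on }(0,T)\times\Sigma,
\end{aligned}\right.
\end{equation}
with $\bu(0)$ and $\et(0)$ given. Here $\bu$, $p$ and $\et$ are the fluid velocity, the pressure and the wall displacement. The stress is $\sig(\bu,p)=-pI+2\mu\mathbf D(\bu)$, where $\mathbf D(\bu)$ is the symmetric gradient. The positive constants $\rho_f,\rho_s,\mu,\epsilon_s$ are the two densities, the viscosity and the wall thickness, $\bn$ is the outward unit normal, and $\Ls$ is a second-order elliptic operator on $\Sigma$.

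A loosely coupled scheme advances the fluid and the wall separately and does not iterate between them. Naive couplings are unstable because of the added-mass effect \cite{CGN}. For thin walls this is cured by keeping the wall inertia in the fluid problem, as in the kinematically coupled scheme \cite{GGCC} and the displacement-correction schemes \cite{Fer}. Error estimates in the energy norm, of first order in the stepsize $\tau$, were proved in \cite{Fer,BM}. Oyekole, Trenchea and Buka\v c \cite{OTB} obtained second order in time under a CFL condition. Buka\v c and Trenchea \cite{BT} gave an unconditionally stable second-order scheme and estimated its error at the semi-discrete level.

The first optimal $L^2$ estimate is due to Li, Sun, Xie and Yu \cite{LSXY}. For a stabilized kinematically coupled scheme with elements of degree $r$ on a mesh of size $h$, they used a non-stationary Ritz projection to prove
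\begin{equation}\label{old}
\|\bu(t_n)-\bu_h^n\|_{L^2(\Omega)}+\|\bu(t_n)-\bu_h^n\|_{L^2(\Sigma)}+\|\et(t_n)-\et_h^n\|_{L^2(\Sigma)}\le C(\tau+h^{r+1}),\qquad r\ge2.
\end{equation}
The case $r=1$ is excluded because of a term $\tau^{1/2}h^{r-1/2}$ in their argument. Their approach has since been carried over to thick structures. Burman, Li and Tang \cite{BLT} proved the rate $O(\tau^2+h^{r+1})$ for a monolithic scheme, and Guo and Richter \cite{GR} proved $O(\tau+h^{r+1})$ for an unconditionally stable loosely coupled scheme; see also \cite{HWYZ}. An unconditionally stable second-order partitioned method for poroelastic structures is given in \cite{HWYZZ}. For \eqref{model}, we know of no loosely coupled scheme that has been proved to be unconditionally stable and of order greater than two, nor of one with an optimal $L^2$ estimate of order greater than one in time.

In this article we show that loose coupling and unconditional stability impose no barrier on the order. For every $k\ge2$ we construct an unconditionally stable scheme with a single Stokes solve per step, for which
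\begin{equation}\label{new}
\|\bu(t_n)-\bu_h^n\|_{L^2(\Omega)}+\|\bu(t_n)-\bu_h^n\|_{L^2(\Sigma)}+\|\et(t_n)-\et_h^n\|_{L^2(\Sigma)}\le C(\tau^k+h^{r+1})
\end{equation}
whenever $r\ge1$ and $k\le r+1$. Thus the linear MINI element gives $O(\tau^2+h^2)$, and the Taylor--Hood element of degree $r$ gives $O(\tau^{r+1}+h^{r+1})$. An error $O(h^{r+1})$ is reached in $O(h^{-1})$ time steps, whereas \eqref{old} calls for $O(h^{-r-1})$ steps.

There are three ingredients. First, the velocity passed to the wall is filtered by a rational function of the elastic operator. In a suitable energy norm this turns the elastic coupling into a skew-symmetric operator of size at most $\kappa/\tau$, where $\kappa$ is a number of our choice. Second, we construct multistep formulas of any order whose numerical dissipation dominates the effect of treating such an operator explicitly. Third, we obtain the optimal $L^2$ rate by correcting the velocity in a stationary Ritz projection, so that no evolution problem for the projection has to be analyzed.

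Several of the underlying ideas are known. A single resolvent of the elastic operator links the fluid and wall velocities in \cite{Fer,BT}. Our filter iterates it, as in iterated Tikhonov regularization; related filters stabilize explicit methods in \cite{HS,WS}. The stability proof uses the multiplier idea of \cite{NO} and the Parseval argument familiar from convolution quadrature \cite{BLS}. The stationary projection is, up to a minor change, the one used in \cite[Section 4.1]{LSXY} to prepare initial values. What is new here is the family of schemes, its stability at every order, and the correction that makes this projection usable at all times.

Section 2 contains the assumptions, the scheme and the main results. These are proved in Section 3, using projection estimates established in Section 4. Section 5 gives the schemes of orders two and three explicitly. The multistep formulas and the starting values are constructed in Appendices A and B.

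\section{Notation, assumptions and main results}

\subsection{Notation and weak formulation}

As in \cite{LSXY}, the fluid occupies a periodic channel. That is, $\Omega$ is a smooth, bounded, connected domain in $\mathbb R^{d-1}\times(\mathbb R/L\mathbb Z)$, $d\in\{2,3\}$, and $\Sigma=\partial\Omega$. The inner products of $L^2(\Omega)$ and $L^2(\Sigma)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Sigma$, with norms $\|\cdot\|$ and $\|\cdot\|_\Sigma$. Sobolev norms are taken over $\Omega$ unless $\Sigma$ is indicated. In expressions on $\Sigma$, a function on $\Omega$ stands for its trace. With $m_s=\rho_s\epsilon_s$, we set
\begin{align*}
m(\bu,\bv)&=\rho_f(\bu,\bv)+m_s(\bu,\bv)_\Sigma, & b(q,\bv)&=(q,\nabla\cdot\bv),\\
a_f(\bu,\bv)&=2\mu(\mathbf D(\bu),\mathbf D(\bv)), & a_f^+(\bu,\bv)&=a_f(\bu,\bv)+(\bu,\bv),\\
a_s(\et,\bw)&=(-\Ls\et,\bw)_\Sigma, & a_s^+(\et,\bw)&=a_s(\et,\bw)+(\et,\bw)_\Sigma,
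\end{align*}
and $\|\bv\|_m^2=m(\bv,\bv)$. By Korn's inequality, $a_f^+$ is coercive on $H^1(\Omega)^d$. A smooth solution of \eqref{model} satisfies
\begin{equation}\label{weak}
m(\partial_t\bu,\bv)+a_f(\bu,\bv)-b(p,\bv)+a_s(\et,\bv)=F(t;\bv):=(\mathbf f,\bv)+(\mathbf f_s,\bv)_\Sigma
\end{equation}
for all $\bv\in H^1(\Omega)^d$ with trace in $H^1(\Sigma)^d$.

Throughout, $k\ge2$ is the order in time, $r\ge1$ is the degree in space, and $J=\lceil k/2\rceil$.

\subsection{Regularity assumptions}\label{sec:reg}

The following hypotheses are contained in those of \cite{LSXY}.
\begin{itemize}
\item[(R1)] The solution is smooth. It is enough that
\[
\bu\in C^{k+2}([0,T];H^{r+1}(\Omega)^d),\quad p\in C^{k+2}([0,T];H^r(\Omega)),\quad \et\in C^{k+3}([0,T];H^{r+1+2J}(\Sigma)^d).
\]
\item[(R2)] For $\bg\in L^2(\Omega)^d$ and $\bpsi\in H^{3/2}(\Sigma)^d$ with $(\bpsi,\bn)_\Sigma=0$, the solution of
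\[
-\nabla\cdot\sig(\bPsi,\varpi)+\bPsi=\bg,\qquad\nabla\cdot\bPsi=0,\qquad\bPsi|_\Sigma=\bpsi,\qquad(\varpi,1)=0
\]
satisfies $\|\bPsi\|_{H^2}+\|\varpi\|_{H^1}\le C(\|\bg\|+\|\bpsi\|_{H^{3/2}(\Sigma)})$. This is the classical Stokes regularity in smooth domains \cite[Chapter IV]{Galdi}.
\item[(R3)] The operator $\Ls$ is bounded from $H^{s+2}(\Sigma)^d$ to $H^s(\Sigma)^d$ for $s\ge-1$. The form $a_s$ is symmetric and nonnegative, and $a_s^+$ is coercive on $H^1(\Sigma)^d$. If $\bpsi-\Ls\bpsi=\bg$, then $\|\bpsi\|_{H^{s+2}(\Sigma)}\le C\|\bg\|_{H^s(\Sigma)}$ for $s\in\{-\frac12,0\}$.
\end{itemize}

\subsection{Assumptions on the finite element spaces}\label{sec:fe}

As in \cite{LSXY}, the mesh is quasi-uniform and fits $\Omega$ exactly. We assume the following.
\begin{itemize}
\item[(A1)] $\X_h\subset H^1(\Omega)^d$, $\Sh:=\X_h|_\Sigma\subset H^1(\Sigma)^d$, and $\mathbb R\subset Q_h\subset L^2(\Omega)$.
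\item[(A2)] $\|\bw_h\|_{H^{s'}(\Sigma)}\le Ch^{s-s'}\|\bw_h\|_{H^s(\Sigma)}$ for $\bw_h\in\Sh$ and $0\le s\le s'\le1$.
\item[(A3)] There are a linear operator $I_h:H^1(\Omega)^d\to\X_h$ and a linear projection $I_h^S$ of $H^1(\Sigma)^d$ onto $\Sh$ such that $(I_h\bv)|_\Sigma=I_h^S(\bv|_\Sigma)$ whenever $\bv|_\Sigma\in H^1(\Sigma)^d$. For $0\le j\le r$,
\begin{align*}
\|\bv-I_h\bv\|+h\|\bv-I_h\bv\|_{H^1}&\le Ch^{j+1}\|\bv\|_{H^{j+1}},\\
\|\bw-I_h^S\bw\|_\Sigma+h\|\bw-I_h^S\bw\|_{H^1(\Sigma)}&\le Ch^{j+1}\|\bw\|_{H^{j+1}(\Sigma)},\\
\inf_{q_h\in Q_h}\|q-q_h\|&\le Ch^j\|q\|_{H^j}.
\end{align*}
\item[(A4)] Let $\mathring\X_h=\{\bv_h\in\X_h:\bv_h|_\Sigma=0\}$. For all $q_h\in Q_h$ of mean zero,
\[
\|q_h\|\le C\sup_{0\ne\bv_h\in\mathring\X_h}b(q_h,\bv_h)/\|\bv_h\|_{H^1}.
\]
\end{itemize}
The standard examples are the MINI element ($r=1$) and the Taylor--Hood elements ($r\ge2$), with Scott--Zhang interpolation; see \cite{BBF,LSXY}. We write
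\[
\V_h=\{\bv_h\in\X_h:\ b(q_h,\bv_h)=0\ \ \forall q_h\in Q_h\}.
\]

\begin{remark}\label{rem:fe}
We shall use three consequences of these assumptions.
\begin{enumerate}
\item Applying $I_h$ to a bounded right inverse of the trace operator gives a linear extension $E_h:\Sh\to\X_h$ with $\|E_h\bw_h\|_{H^1}\le C\|\bw_h\|_{H^{1/2}(\Sigma)}$.
\item If $(\bw_h,\bn)_\Sigma=0$, then $b(1,E_h\bw_h)=0$. By (A4) we can add an element of $\mathring\X_h$ to obtain a linear extension $E_h^{\rm div}\bw_h\in\V_h$ with the same bound.
\item The field $\bz(x)=(x_1,0,\dots,0)$ has $\nabla\cdot\bz=1$, so $(\bz,\bn)_\Sigma=|\Omega|$. Put $\bz_h=I_h^S\bz$, which is bounded in $H^1(\Sigma)^d$. We fix $h_0\le1$ such that $(\bz_h,\bn)_\Sigma\ge|\Omega|/2$ for $h\le h_0$, and always assume $h\le h_0$. Define
\[
\Lambda(\bw)=\frac{(\bw,\bn)_\Sigma}{(\bz_h,\bn)_\Sigma},\qquad\widetilde P\bw=\bw-\Lambda(\bw)\bz_h .
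\]
Then $(\widetilde P\bw,\bn)_\Sigma=0$, $|\Lambda(\bw)|\le C\|\bw\|_\Sigma$, and $\widetilde P$ is uniformly bounded on $H^{1/2}(\Sigma)^d$.
\end{enumerate}
\end{remark}

\subsection{The filtered multistep scheme and the main results}

Let $t_n=n\tau$ and $\tau=T/N$. For a polynomial $P(\zeta)=\sum_jP_j\zeta^j$ and a sequence $y^n$, we write $(Py)^n=\sum_jP_jy^{n-j}$. For a function of time we take $y^n=y(t_n)$.

\begin{definition}\label{def:adm}
A triple $(\delta,\alpha,\beta)$ of real polynomials is \emph{admissible of order $k$} if $\alpha(1)=1$, $\beta(0)=0$,
\begin{equation}\label{order}
\delta(e^{-z})=z\,\alpha(e^{-z})+O(z^{k+1}),\qquad\beta(e^{-z})=\alpha(e^{-z})+O(z^k)\qquad(z\to0),
\end{equation}
and there are constants $c_0,M>0$ and an integer $\nu\ge1$ such that
\begin{equation}\label{pos}
\Rea\delta(\zeta)\ge c_0|1-\zeta|^{2\nu},\qquad\Rea\alpha(\zeta)\ge c_0,\qquad|\Ima\beta(\zeta)|\le M\Rea\delta(\zeta)\qquad(|\zeta|=1).
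\end{equation}
\end{definition}

\begin{proposition}\label{prop:exist}
Admissible triples of order $k$ exist for every $k\ge2$.
\end{proposition}

The proof is constructive and is given in Appendix A. We fix an admissible triple, let $N_0$ be the largest of its three degrees, and fix a number
\begin{equation}\label{gamma}
\gamma>JM^2 .
\end{equation}
None of these choices depends on $h$, $\tau$ or the physical parameters. Given $(\bu_h^j,\et_h^j)\in\X_h\times\Sh$ for $0\le j<N_0$, the scheme reads as follows for $n\ge N_0$.

\medskip
\emph{Step 1 (wall).} Put $\bs^{n,0}=0$. For $j=1,\dots,J$, find $\bs^{n,j}\in\Sh$ such that
\begin{equation}\label{s1}
m_s\big(\bs^{n,j}-(\beta\bu_h)^n,\bw_h\big)_\Sigma+\gamma\tau^2a_s\big(\bs^{n,j}-\bs^{n,j-1},\bw_h\big)=0\qquad\forall\bw_h\in\Sh .
\end{equation}
Then determine $\et_h^n$ from $(\delta\et_h)^n=\tau\bs^{n,J}$.

\emph{Step 2 (fluid).} Find $(\bu_h^n,\pi_h^n)\in\X_h\times Q_h$ such that, for all $(\bv_h,q_h)\in\X_h\times Q_h$,
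\begin{multline}\label{s2}
\tau^{-1}m\big((\delta\bu_h)^n,\bv_h\big)+a_f\big((\alpha\bu_h)^n,\bv_h\big)-b(\pi_h^n,\bv_h)+b(q_h,\bu_h^n)\\
=(\alpha F)^n(\bv_h)-a_s\big((\beta\et_h)^n,\bv_h\big).
\end{multline}

Since $\beta(0)=0$, each step uses only earlier time levels of the other unknown, so the two steps can run in parallel. Step 1 consists of $J$ elasticity problems on $\Sigma$ with one and the same matrix. Step 2 is a Stokes problem with a Robin condition, and its matrix does not contain the elastic operator. The multiplier $\pi_h^n$ takes the place of $(\alpha p)^n$.

Define $K_h:\Sh\to\Sh$ by $(K_h\bw_h,\bw_h')_\Sigma=a_s(\bw_h,\bw_h')$ for all $\bw_h'\in\Sh$, and put
\[
A_h=\frac{\gamma\tau^2}{m_s}K_h,\qquad W_h=A_h(I+A_h)^{-1},\qquad\Phi_h=I-W_h^J .
\]
With $\bw=(\beta\bu_h)^n|_\Sigma$, equation \eqref{s1} says that $\bw-\bs^{n,j}=W_h(\bw-\bs^{n,j-1})$. Hence Step 1 is equivalent to
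\begin{equation}\label{s1b}
(\delta\et_h)^n=\tau\,\Phi_h(\beta\bu_h)^n .
\end{equation}
We call $\Phi_h$ the filter. It equals $\varphi(A_h)$ with $\varphi(x)=1-(x/(1+x))^J$. Since $1-s\le1-s^J\le J(1-s)$ for $0\le s\le1$, we have
\begin{equation}\label{phi}
\frac1{1+x}\le\varphi(x)\le1,\qquad x\varphi(x)\le J\qquad(x\ge0).
\end{equation}
The discrete energy is
\[
E(\bv_h,\bw_h)=\|\bv_h\|_m^2+\|\bw_h\|_*^2,
\]
where $\|\cdot\|_*$ is the seminorm of the symmetric nonnegative form $\langle\bw_h,\bw_h'\rangle_*=a_s(\Phi_h^{-1}\bw_h,\bw_h')$. Expanding in eigenvectors of $K_h$ and using \eqref{phi}, we find
\begin{gather}
a_s(\bw_h,\bw_h)\le\|\bw_h\|_*^2\le a_s(\bw_h,\bw_h)+\frac{\gamma\tau^2}{m_s}\|K_h\bw_h\|_\Sigma^2,\label{star1}\\
\|\Phi_h\bw_h\|_*^2=a_s(\Phi_h\bw_h,\bw_h)\le\min\Big\{a_s(\bw_h,\bw_h),\ \frac{Jm_s}{\gamma\tau^2}\|\bw_h\|_\Sigma^2\Big\}.\label{star2}
\end{gather}
In particular, $E$ dominates the physical energy.

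\emph{Starting values.} Let $R_h$ be the stationary projection of Definition \ref{def:ritz} below, and put
\begin{equation}\label{eps}
\eps=\tau^k+h^{r+1}+\tau^2h^{r-1}.
\end{equation}
For the error estimate we require that, for $0\le j<N_0$,
\begin{equation}\label{start}
\begin{aligned}
\|\bu_h^j-R_h\bu(t_j)\|_m+\tau^{1/2}\|\bu_h^j-R_h\bu(t_j)\|_{H^1}&\le C\eps,\\
\|\et_h^j-R_h\et(t_j)\|_*+\|\et_h^j-R_h\et(t_j)\|_\Sigma&\le C\eps.
\end{aligned}
\end{equation}
Appendix B gives two ways to achieve this. One of them uses only the forcing and $(\bu,p,\et)(0)$, the same initial information as in \cite{LSXY}.

Our main results are the next two theorems.

\begin{theorem}[Unconditional stability]\label{thm:stab}
Assume (R3), (A1)--(A4) and \eqref{gamma}. For every $\tau>0$ the scheme \eqref{s1}--\eqref{s2} is uniquely solvable. If $F=0$, then for all $n\ge0$,
\begin{equation}\label{stab}
E(\bu_h^n,\et_h^n)+\tau\sum_{j=0}^na_f(\bu_h^j,\bu_h^j)\le C_*\sum_{j=0}^{N_0-1}\big[E(\bu_h^j,\et_h^j)+\tau a_f(\bu_h^j,\bu_h^j)\big].
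\end{equation}
The constant $C_*$ depends only on $(\delta,\alpha,\beta)$, $J$ and $\gamma$.
\end{theorem}

\begin{theorem}[Optimal $L^2$ error estimate]\label{thm:err}
Let $r\ge1$ and $2\le k\le r+1$. Assume (R1)--(R3), (A1)--(A4), \eqref{gamma} and \eqref{start}. Then, for all $h\le h_0$ and $\tau\le\min\{1,T/N_0\}$,
\begin{align}
\max_{0\le n\le N}\big(\|\bu(t_n)-\bu_h^n\|+\|\bu(t_n)-\bu_h^n\|_\Sigma+\|\et(t_n)-\et_h^n\|_\Sigma\big)&\le C(\tau^k+h^{r+1}),\label{errL2}\\
\max_{0\le n\le N}\|\et(t_n)-\et_h^n\|_{H^1(\Sigma)}+\Big(\tau\sum_{n=0}^N\|\bu(t_n)-\bu_h^n\|_{H^1}^2\Big)^{1/2}&\le C(\tau^k+h^r),\label{errH1}
\end{align}
where $C$ is independent of $h$ and $\tau$. If $k>r+1$, both bounds hold with $C\tau^2h^{r-1}$ added on the right.
\end{theorem}

\begin{remark}
Theorem \ref{thm:stab} does not contradict the second Dahlquist barrier, because A-stability of the pair $(\delta,\alpha)$ is not needed. After filtering, the only stiff term is the viscous one, which is symmetric. For such terms, unconditionally stable multistep methods of arbitrary order go back to Cryer \cite{Cryer}. The additional requirement here is the last inequality in \eqref{pos}, which controls the explicit skew-symmetric term without help from the viscosity.
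\end{remark}

\section{Analysis of the scheme}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$, $\tau$, $n$ and $t$. Outside Section \ref{sec:stab} we assume $\tau\le1$.

\subsection{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\begin{lemma}\label{lem:pos}
Let $\langle\cdot,\cdot\rangle$ be a symmetric nonnegative bilinear form on a real vector space, with seminorm $|\cdot|$. Let $B$ be a skew-symmetric bilinear form with $|B(y,y')|\le\kappa|y||y'|$, where $\kappa M<1$. Then for any $y^0,\dots,y^n$, with $y^j=0$ for $j<0$,
\begin{align}
\sum_{j=0}^n\big[\langle(\delta y)^j,y^j\rangle+B((\beta y)^j,y^j)\big]&\ge c_0(1-\kappa M)|y^n|^2,\label{pos1}\\
\sum_{j=0}^n\langle(\alpha y)^j,y^j\rangle&\ge c_0\sum_{j=0}^n|y^j|^2.\label{pos2}
\end{align}
\end{lemma}

\begin{proof}
Set $y^j=0$ for $j>n$. The sums are then unchanged if they are taken over all $j\in\mathbb Z$. Extend both forms to the complexified space, linearly in the first argument and conjugate-linearly in the second, and put $Y(\zeta)=\sum_jy^j\zeta^j$. By Parseval's identity, the left side of \eqref{pos1} equals
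\[
\frac1{2\pi}\int_0^{2\pi}\Rea\big[\delta(\zeta)|Y(\zeta)|^2+\beta(\zeta)B(Y(\zeta),Y(\zeta))\big]\,d\theta,\qquad\zeta=e^{i\theta}.
\]
If $Y=Y_1+iY_2$ with $Y_1,Y_2$ real, then $B(Y,Y)=2iB(Y_2,Y_1)$. This is purely imaginary and has modulus at most $\kappa|Y|^2$. By \eqref{pos}, the integrand is therefore at least
\[
\big(\Rea\delta-\kappa|\Ima\beta|\big)|Y|^2\ge c_0(1-\kappa M)\,|(1-\zeta)^\nu Y(\zeta)|^2 .
\]
The coefficient of $\zeta^{n+\nu}$ in $(1-\zeta)^\nu Y(\zeta)$ is $(-1)^\nu y^n$. A second use of Parseval's identity gives \eqref{pos1}. Inequality \eqref{pos2} follows from Parseval's identity and $\Rea\alpha\ge c_0$.
\end{proof}

We state the energy estimate with source terms, since it will also be applied to the error.

\begin{lemma}\label{lem:energy}
Let $(\bu^n,\et^n)\in\X_h\times\Sh$ for $n\ge0$. Suppose that for $n\ge N_0$ we have $\bu^n\in\V_h$ and
\begin{align}
\tau^{-1}m((\delta\bu)^n,\bv_h)+a_f((\alpha\bu)^n,\bv_h)+a_s((\beta\et)^n,\bv_h)&=\mathcal D^n(\bv_h)\qquad\forall\bv_h\in\V_h,\label{p1}\\
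\tau^{-1}(\delta\et)^n-\Phi_h(\beta\bu)^n&=\bd^n.\label{p2}
\end{align}
Put $\kappa=\sqrt{J/\gamma}$ and $\mathcal I_0=\sum_{j<N_0}[E(\bu^j,\et^j)+\tau a_f(\bu^j,\bu^j)]$. Then for all $n\ge0$,
\[
c_0(1-\kappa M)E(\bu^n,\et^n)+c_0\tau\sum_{j=0}^na_f(\bu^j,\bu^j)\le C_1\mathcal I_0+\tau\sum_{j=N_0}^n\big[\mathcal D^j(\bu^j)+\langle\bd^j,\et^j\rangle_*\big],
\]
where $C_1$ depends only on $(\delta,\alpha,\beta)$ and $\kappa$.
\end{lemma}

\begin{proof}
For $y=(\bu,\et)$ and $y'=(\bu',\et')$ in $\X_h\times\Sh$, set
\[
\langle y,y'\rangle=m(\bu,\bu')+\langle\et,\et'\rangle_*,\qquad B(y,y')=\tau\big[a_s(\et,\bu')-a_s(\bu,\et')\big].
\]
Then $|y|^2=E(\bu,\et)$ and $B$ is skew-symmetric. By \eqref{star2},
\[
\tau|a_s(\et,\bu')|=\tau|\langle\et,\Phi_h\bu'\rangle_*|\le\kappa\|\et\|_*\|\bu'\|_m .
\]
Hence $|B(y,y')|\le\kappa|y||y'|$, and $\kappa M<1$ by \eqref{gamma}.

For $j\ge N_0$, test \eqref{p1} with $\tau\bu^j$, pair \eqref{p2} with $\tau\et^j$ in $\langle\cdot,\cdot\rangle_*$, and add. This gives
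\[
\langle(\delta y)^j,y^j\rangle+B((\beta y)^j,y^j)+\tau a_f((\alpha\bu)^j,\bu^j)=\tau\mathcal D^j(\bu^j)+\tau\langle\bd^j,\et^j\rangle_* .
\]
For $j<N_0$, with zero values at negative indices, the left side is at most a constant times $\mathcal I_0$ by the Cauchy--Schwarz inequality. Now sum over $0\le j\le n$, apply \eqref{pos1} to the first two terms, and apply \eqref{pos2} with the form $a_f$ to the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The numbers $\delta(0)$ and $\alpha(0)$ are the means of $\Rea\delta$ and $\Rea\alpha$ over the unit circle, so they are positive. The problems \eqref{s1} are coercive, and hence Step 1 is uniquely solvable. In the homogeneous version of \eqref{s2}, testing with the solution gives $\bu_h^n=0$. Then (A4) shows that $\pi_h^n$ is constant, and the test function $E_h\bz_h$ shows that it vanishes. Thus Step 2 is uniquely solvable. Finally, \eqref{stab} follows from \eqref{s1b}, \eqref{s2} and Lemma \ref{lem:energy} with $\mathcal D^n=0$ and $\bd^n=0$.
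\end{proof}

\subsection{A corrected stationary Ritz projection}

Let $R_h^S:H^1(\Sigma)^d\to\Sh$ be the $a_s^+$-orthogonal projection. By (A3), (R3) and the usual duality argument,
\begin{equation}\label{RS}
\|\bw-R_h^S\bw\|_\Sigma+h\|\bw-R_h^S\bw\|_{H^1(\Sigma)}\lesssim h^{r+1}\|\bw\|_{H^{r+1}(\Sigma)} .
\end{equation}

\begin{definition}[Stationary projection; cf.\ {\cite[Section 4.1]{LSXY}}]\label{def:ritz}
Let $(\bu,p,\et)$ be a smooth triple with $\nabla\cdot\bu=0$. Define $(R_h\bu,R_hp)\in\V_h\times Q_h$ by $R_h\bu|_\Sigma=\widetilde PR_h^S\bu$, $(p-R_hp,1)=0$, and
\begin{equation}\label{RD}
a_f^+(\bu-R_h\bu,\bv_h)-b(p-R_hp,\bv_h)=0\qquad\forall\bv_h\in\mathring\X_h .
\end{equation}
For a general $\bv_h\in\X_h$, the left side of \eqref{RD} depends only on the trace of $\bv_h$. We denote it by $\lambda_h(\bv_h|_\Sigma)$ and put $R_h\et=R_h^S\et+\bchi_h$, where $\bchi_h\in\Sh$ solves
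\begin{equation}\label{chi}
a_s^+(\bchi_h,\bw_h)=\lambda_h(\bw_h)\qquad\forall\bw_h\in\Sh .
\end{equation}
\end{definition}

The boundary datum in \eqref{RD} has zero flux, so this discrete Stokes problem is well posed by (A4). By construction,
\begin{equation}\label{orth}
a_f^+(\bu-R_h\bu,\bv_h)-b(p-R_hp,\bv_h)+a_s^+(\et-R_h\et,\bv_h)=0\qquad\forall\bv_h\in\X_h .
\end{equation}

We apply this projection to the exact solution at each time. It is linear and independent of $t$, so it commutes with $\partial_t$. It does not satisfy the kinematic relation $\partial_t\et=\Phi_h\bu$ that underlies \eqref{s1b}. We therefore correct the velocity:
\begin{equation}\label{corr}
\bc_h=\Phi_h^{-1}\partial_tR_h\et-R_h^S\bu\in\Sh,\qquad\hu=R_h\bu+E_h^{\rm div}\widetilde P\bc_h\in\V_h .
\end{equation}
The key fact is that this correction is $O(\eps)$ in $H^1(\Omega)$, although the projection error in that norm is only $O(h^r)$. The defect caused by the correction can then be absorbed by the viscous term.

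\begin{theorem}[Estimates for the corrected projection]\label{thm:proj}
Assume (R1)--(R3) and (A1)--(A4), and let $\br=\partial_tR_h\et-\Phi_h\hu$. For $0\le j\le k+1$, uniformly in $t\in[0,T]$,
\begin{align}
\|\partial_t^j(\bu-R_h\bu)\|_m+h\|\partial_t^j(\bu-R_h\bu)\|_{H^1}&\lesssim h^{r+1},\label{P1}\\
\|\partial_t^j(\et-R_h\et)\|_\Sigma+h\|\partial_t^j(\et-R_h\et)\|_{H^1(\Sigma)}&\lesssim h^{r+1},\label{P2}\\
\|\partial_t^j(\hu-R_h\bu)\|_{H^1}+\|\br\|_*+\|\br\|_\Sigma&\lesssim\eps,\label{P3}\\
\|\partial_t^j\hu\|_{H^1}+\|\partial_t^jR_h\et\|_\Sigma+\|\partial_t^jR_h\et\|_*+\|K_h\partial_t^jR_h\et\|_\Sigma&\lesssim1.\label{P4}
\end{align}
\end{theorem}

The proof is given in Section \ref{sec:proj}.

\subsection{Proof of Theorem \ref{thm:err}}

For $\bv_h\in\V_h$ we have $b(R_hp,\bv_h)=0$. Hence \eqref{weak} and \eqref{orth} give
\begin{equation}\label{hat}
m(\partial_t\hu,\bv_h)+a_f(\hu,\bv_h)+a_s(R_h\et,\bv_h)=F(t;\bv_h)+\mathcal R(t;\bv_h),
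\end{equation}
where
\[
\mathcal R(t;\bv_h)=m(\partial_t(\hu-\bu),\bv_h)+a_f(\hu-R_h\bu,\bv_h)+(\bu-R_h\bu,\bv_h)+(\et-R_h\et,\bv_h)_\Sigma .
\]
By \eqref{P1}--\eqref{P3} and the trace inequality,
\begin{equation}\label{Rbound}
|\mathcal R(t;\bv_h)|\lesssim\eps\|\bv_h\|_{H^1}.
\end{equation}

Let $\be_u^n=\hu(t_n)-\bu_h^n$ and $\be_\eta^n=R_h\et(t_n)-\et_h^n$. Then $\be_u^n\in\V_h$ for $n\ge N_0$. Apply $\alpha$ to \eqref{hat} and subtract \eqref{s2}. Likewise, apply $\beta$ to the identity $\partial_tR_h\et-\Phi_h\hu=\br$ and use \eqref{s1b}. It follows that $(\be_u^n,\be_\eta^n)$ satisfies \eqref{p1}--\eqref{p2} with
\begin{align*}
\mathcal D^n(\bv_h)&=(\alpha\mathcal R)^n(\bv_h)+m\big(\tau^{-1}(\delta\hu)^n-(\alpha\partial_t\hu)^n,\bv_h\big)+a_s\big(((\beta-\alpha)R_h\et)^n,\bv_h\big),\\
\bd^n&=(\beta\br)^n+\tau^{-1}(\delta R_h\et)^n-(\beta\partial_tR_h\et)^n .
\end{align*}

By \eqref{order}, the expressions $\tau^{-1}(\delta y)^n-(\alpha\partial_ty)^n$ and $\tau^{-1}(\delta y)^n-(\beta\partial_ty)^n$ vanish when $y$ is a polynomial in $t$ of degree at most $k$. Similarly, $((\beta-\alpha)y)^n$ vanishes for degree at most $k-1$. Taylor's formula therefore gives, in any seminorm,
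\begin{align*}
|\tau^{-1}(\delta y)^n-(\alpha\partial_ty)^n|+|\tau^{-1}(\delta y)^n-(\beta\partial_ty)^n|&\lesssim\tau^k\max_t|\partial_t^{k+1}y|,\\
|((\beta-\alpha)y)^n|&\lesssim\tau^k\max_t|\partial_t^ky|.
\end{align*}
We combine these bounds with \eqref{Rbound}, \eqref{P3} and \eqref{P4}. For the last term of $\mathcal D^n$ we use $|a_s(\bw_h,\bv_h)|\le\|K_h\bw_h\|_\Sigma\|\bv_h\|_\Sigma$. The result is
\begin{equation}\label{defects}
|\mathcal D^n(\bv_h)|\lesssim\eps\|\bv_h\|_{H^1},\qquad\|\bd^n\|_*+\|\bd^n\|_\Sigma\lesssim\eps .
\end{equation}
Moreover, \eqref{start} and \eqref{P3} give $\mathcal I_0\lesssim\eps^2$.

Let $Z^2=\max_{n\le N}E(\be_u^n,\be_\eta^n)$. By Korn's inequality, $\|\be_u^j\|_{H^1}\lesssim a_f(\be_u^j,\be_u^j)^{1/2}+Z$. Lemma \ref{lem:energy}, \eqref{defects} and Young's inequality now yield, for all $n\le N$,
\[
c_0(1-\kappa M)E(\be_u^n,\be_\eta^n)+\frac{c_0}2\tau\sum_{j=0}^na_f(\be_u^j,\be_u^j)\lesssim\eps^2+\eps Z .
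\]
Taking the maximum over $n$ gives $Z\lesssim\eps$, and therefore
\begin{equation}\label{super}
\max_{n\le N}\big(\|\be_u^n\|_m+\|\be_\eta^n\|_*\big)+\Big(\tau\sum_{n=0}^N\|\be_u^n\|_{H^1}^2\Big)^{1/2}\lesssim\eps .
\end{equation}

Since $\|\cdot\|_*$ may be only a seminorm, we estimate $\|\be_\eta^n\|_\Sigma$ separately. The filter is a contraction in $L^2(\Sigma)$. Thus \eqref{p2}, \eqref{defects} and \eqref{super} give $\|(\delta\be_\eta)^j\|_\Sigma\lesssim\tau\eps$ for $j\ge N_0$. We apply \eqref{pos1} with the inner product of $L^2(\Sigma)$ and $B=0$, and use \eqref{start} for $j<N_0$:
\[
c_0\|\be_\eta^n\|_\Sigma^2\le\sum_{j=0}^n\big((\delta\be_\eta)^j,\be_\eta^j\big)_\Sigma\lesssim\eps^2+\eps\max_{j\le N}\|\be_\eta^j\|_\Sigma .
\]
Hence $\max_n\|\be_\eta^n\|_\Sigma\lesssim\eps$. By \eqref{star1}, \eqref{super} and (R3), we also have $\max_n\|\be_\eta^n\|_{H^1(\Sigma)}\lesssim\eps$.

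The triangle inequality and \eqref{P1}--\eqref{P3} now bound the left side of \eqref{errL2} by $C\eps$, and that of \eqref{errH1} by $C(\eps+h^r)$. This proves the assertion for $k>r+1$. If $k\le r+1$, then
\[
\tau^2h^{r-1}\le\max\{\tau,h\}^{r+1}\le\tau^k+h^{r+1},
\]
which gives \eqref{errL2} and \eqref{errH1}. \qed

\section{Proof of Theorem \ref{thm:proj}}\label{sec:proj}

\subsection{Estimates for the stationary projection}

\begin{lemma}\label{lem:ritz}
In Definition \ref{def:ritz},
\begin{align}
\|\bu-R_h\bu\|+\|\bu-R_h\bu\|_\Sigma+h\big(\|\bu-R_h\bu\|_{H^1}+\|p-R_hp\|\big)&\lesssim h^{r+1},\label{L1}\\
\|\bchi_h\|_{H^{1/2}(\Sigma)}+h^{1/2}\|\bchi_h\|_{H^1(\Sigma)}+h^{3/2}\|K_h\bchi_h\|_\Sigma&\lesssim h^{r+1}.\label{L2}
\end{align}
The constants are proportional to $\|\bu\|_{H^{r+1}}+\|\bu\|_{H^{r+1}(\Sigma)}+\|p\|_{H^r}$.
\end{lemma}

\begin{proof}
Write $\be=\bu-R_h\bu$ and $e_p=p-R_hp$. Then $b(q_h,\be)=0$ for all $q_h\in Q_h$.

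\emph{Part 1: energy estimate.} Since $(\bu,\bn)_\Sigma=0$, estimate \eqref{RS} gives
\begin{equation}\label{flux}
|\Lambda(R_h^S\bu)|=|\Lambda(R_h^S\bu-\bu)|\lesssim h^{r+1},
\end{equation}
and hence $\|\be\|_\Sigma\lesssim h^{r+1}$. By (A2) and (A3), the function $\bw_h=(R_h\bu-I_h\bu)|_\Sigma$ satisfies $\|\bw_h\|_{H^{1/2}(\Sigma)}\lesssim h^{r+1/2}$. Thus $\bv_h^*=I_h\bu+E_h\bw_h$ has the same trace as $R_h\bu$, and $\|\bu-\bv_h^*\|_{H^1}\lesssim h^r$.

Let $p_h^*$ be the $L^2$ projection of $p$ onto $Q_h$. The pair $(R_h\bu-\bv_h^*,R_hp-p_h^*)$ has zero trace and zero mean, respectively, and solves a discrete Stokes problem with data of size $O(h^r)$. The standard stability estimate under (A4) \cite{BBF} gives $\|\be\|_{H^1}+\|e_p\|\lesssim h^r$. Using $E_h\bw_h$ as test function in the definition of $\lambda_h$, we obtain
\begin{equation}\label{lam1}
|\lambda_h(\bw_h)|\lesssim h^r\|\bw_h\|_{H^{1/2}(\Sigma)}\qquad\forall\bw_h\in\Sh .
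\end{equation}

\emph{Part 2: duality in $\Omega$.} Let $\bg\in L^2(\Omega)^d$ and $\bpsi\in H^{3/2}(\Sigma)^d$, and put $c=(\bpsi,\bn)_\Sigma/|\Omega|$. Apply (R2) to the data $\bg-c\bz$ and $\bpsi-c\bz$, and add $c\bz$ to the resulting velocity. Since $\mathbf D(\bz)$ is constant, this produces $(\bPsi,\varpi)$ with
\begin{gather*}
-\nabla\cdot\sig(\bPsi,\varpi)+\bPsi=\bg,\qquad\nabla\cdot\bPsi=c,\qquad\bPsi|_\Sigma=\bpsi,\\
\|\bPsi\|_{H^2}+\|\varpi\|_{H^1}\lesssim\|\bg\|+\|\bpsi\|_{H^{3/2}(\Sigma)} .
\end{gather*}
We have $b(e_p,\bPsi)=c\,(e_p,1)=0$. Green's formula gives, for every $q_h\in Q_h$,
\[
a_f^+(\be,\bPsi)=(\bg,\be)+b(\varpi-q_h,\be)+(\sig(\bPsi,\varpi)\bn,\be)_\Sigma .
\]
The trace of $I_h\bPsi$ is $I_h^S\bpsi$, and so
\begin{align*}
\lambda_h(I_h^S\bpsi)-(\bg,\be)={}&a_f^+(\be,I_h\bPsi-\bPsi)-b(e_p,I_h\bPsi-\bPsi)\\
&+b(\varpi-q_h,\be)+(\sig(\bPsi,\varpi)\bn,\be)_\Sigma .
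\end{align*}
By Part 1, (A3) and the trace inequality, the right side is at most $Ch^{r+1}(\|\bPsi\|_{H^2}+\|\varpi\|_{H^1})$ in absolute value. The choice $\bpsi=0$, $\bg=\be$ gives $\|\be\|\lesssim h^{r+1}$, which completes \eqref{L1}. The choice $\bg=0$ gives
\begin{equation}\label{lam2}
|\lambda_h(I_h^S\bpsi)|\lesssim h^{r+1}\|\bpsi\|_{H^{3/2}(\Sigma)} .
\end{equation}

\emph{Part 3: duality on $\Sigma$.} Testing \eqref{chi} with $\bchi_h$ and using \eqref{lam1}, we get
\begin{equation}\label{chi1}
\|\bchi_h\|_{H^1(\Sigma)}^2\lesssim h^r\|\bchi_h\|_{H^{1/2}(\Sigma)} .
\end{equation}
For $\bg\in H^{-1/2}(\Sigma)^d$, let $\bpsi-\Ls\bpsi=\bg$. Then $\|\bpsi\|_{H^{3/2}(\Sigma)}\lesssim\|\bg\|_{H^{-1/2}(\Sigma)}$ by (R3). Interpolation between $j=0$ and $j=1$ in (A3) gives $\|\bpsi-I_h^S\bpsi\|_{H^1(\Sigma)}\lesssim h^{1/2}\|\bpsi\|_{H^{3/2}(\Sigma)}$. By \eqref{chi} and \eqref{lam2},
\[
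(\bg,\bchi_h)_\Sigma=a_s^+(\bchi_h,\bpsi-I_h^S\bpsi)+\lambda_h(I_h^S\bpsi)\lesssim\big(h^{1/2}\|\bchi_h\|_{H^1(\Sigma)}+h^{r+1}\big)\|\bg\|_{H^{-1/2}(\Sigma)} .
\]
Together with \eqref{chi1}, this shows that
\[
\|\bchi_h\|_{H^{1/2}(\Sigma)}\lesssim h^{(r+1)/2}\|\bchi_h\|_{H^{1/2}(\Sigma)}^{1/2}+h^{r+1}.
\]
Hence $\|\bchi_h\|_{H^{1/2}(\Sigma)}\lesssim h^{r+1}$, and then $\|\bchi_h\|_{H^1(\Sigma)}\lesssim h^{r+1/2}$ by \eqref{chi1}. Finally, (A2) and the boundedness of $a_s$ give $\|K_h\bchi_h\|_\Sigma\lesssim h^{-1}\|\bchi_h\|_{H^1(\Sigma)}$. This proves \eqref{L2}.
\end{proof}

\subsection{Estimates for the inverse filter}

\begin{lemma}\label{lem:filter}
For $\bw\in H^{r+1+2J}(\Sigma)^d$ and $\bw_h\in\Sh$,
\begin{align}
\|K_hR_h^S\bw\|_{H^1(\Sigma)}&\lesssim\|\bw\|_{H^{r+3}(\Sigma)},\label{F0}\\
\|(\Phi_h^{-1}-I)R_h^S\bw\|_{H^1(\Sigma)}&\lesssim(\tau^{2J}+\tau^2h^r)\|\bw\|_{H^{r+1+2J}(\Sigma)},\label{F1}\\
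\|(\Phi_h^{-1}-I)\bw_h\|_{H^{1/2}(\Sigma)}&\lesssim\tau^2h^{-1/2}\|K_h\bw_h\|_\Sigma .\label{F2}
\end{align}
\end{lemma}

\begin{proof}
We have the factorization
\begin{equation}\label{fact}
\Phi_h^{-1}-I=\Phi_h^{-1}W_h^J=\Theta_hW_h^{J-1}A_h,\qquad\Theta_h:=\Phi_h^{-1}(I+A_h)^{-1}.
\end{equation}
By \eqref{phi}, the operators $\Theta_h$, $W_h$ and $(I+A_h)^{-1}$ are functions of $K_h$ with values in $[0,1]$. They are therefore contractions both in $\|\cdot\|_\Sigma$ and in the norm induced by $a_s^+$, which is equivalent to that of $H^1(\Sigma)^d$. In particular, \eqref{F2} follows from \eqref{fact} and (A2).

Let $P_h$ be the $L^2(\Sigma)$ projection onto $\Sh$. By definition, $(I+K_h)R_h^S\bw=P_h(\bw-\Ls\bw)$. Hence
\begin{equation}\label{comm}
K_hR_h^S\bw=R_h^S(-\Ls\bw)+\bm\xi_h,\qquad\bm\xi_h=P_h(I-R_h^S)(\bw-\Ls\bw).
\end{equation}
By (A2) and \eqref{RS}, $\|\bm\xi_h\|_{H^1(\Sigma)}\lesssim h^r\|\bw\|_{H^{r+3}(\Sigma)}$. This proves \eqref{F0}.

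We now show by induction on $j\ge1$ that
\begin{equation}\label{ind}
\|W_h^{j-1}A_hR_h^S\bw\|_{H^1(\Sigma)}\lesssim(\tau^{2j}+\tau^2h^r)\|\bw\|_{H^{r+1+2j}(\Sigma)} .
\end{equation}
The case $j=1$ follows from \eqref{F0}. For $j\ge2$, identity \eqref{comm} gives
\[
W_h^{j-1}A_hR_h^S\bw=\frac{\gamma\tau^2}{m_s}\Big[(I+A_h)^{-1}W_h^{j-2}A_hR_h^S(-\Ls\bw)+W_h^{j-1}\bm\xi_h\Big].
\]
The induction hypothesis, applied to $-\Ls\bw$, and the bound for $\bm\xi_h$ yield \eqref{ind}. Taking $j=J$ and using \eqref{fact} proves \eqref{F1}.
\end{proof}

\subsection{Estimates for the corrected velocity}

By (R1), Lemmas \ref{lem:ritz} and \ref{lem:filter} apply to $\partial_t^j(\bu,p,\et)$ for $0\le j\le k+2$, uniformly in $t$. Estimates \eqref{P1} and \eqref{P2} follow from \eqref{L1}, \eqref{L2} and \eqref{RS}.

Since $\partial_t\et=\bu$ on $\Sigma$, the function $\bc_h$ in \eqref{corr} can be written as
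\[
\bc_h=(\Phi_h^{-1}-I)R_h^S\partial_t\et+\partial_t\bchi_h+(\Phi_h^{-1}-I)\partial_t\bchi_h .
\]
We bound the three terms by \eqref{F1}, by \eqref{L2}, and by \eqref{F2} combined with \eqref{L2}, respectively. Because $2J\ge k$, we obtain for $0\le j\le k+1$
\begin{equation}\label{cbound}
\|\partial_t^j\bc_h\|_{H^{1/2}(\Sigma)}\lesssim(\tau^{2J}+\tau^2h^r)+h^{r+1}+\tau^2h^{r-1}\lesssim\eps .
\end{equation}
By Remark \ref{rem:fe}, it follows that $\|\partial_t^j(\hu-R_h\bu)\|_{H^1}\lesssim\eps$.

On $\Sigma$ we have
\[
\hu=\widetilde P(R_h^S\bu+\bc_h)=\Phi_h^{-1}\partial_tR_h\et-\Lambda(R_h^S\bu+\bc_h)\,\bz_h,
\]
so that $\br=\Lambda(R_h^S\bu+\bc_h)\,\Phi_h\bz_h$. The scalar factor is $O(\eps)$ by \eqref{flux} and \eqref{cbound}. By \eqref{star2}, $\|\Phi_h\bz_h\|_*+\|\Phi_h\bz_h\|_\Sigma\lesssim\|\bz_h\|_{H^1(\Sigma)}\lesssim1$. This proves \eqref{P3}.

Finally, \eqref{F0} and \eqref{L2} give $\|K_h\partial_t^jR_h\et\|_\Sigma\lesssim1+h^{r-1/2}\lesssim1$. The other bounds in \eqref{P4} follow from this one, \eqref{star1} and \eqref{P1}--\eqref{P3}. The proof of Theorem \ref{thm:proj} is complete. \qed

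\section{Examples}

Both examples use the BDF2 polynomial $\delta(\zeta)=\frac32-2\zeta+\frac12\zeta^2$, for which
\[
\Rea\delta(e^{i\theta})=(1-\cos\theta)^2=\tfrac14|1-e^{i\theta}|^4,\qquad\delta(e^{-z})=z-\tfrac13z^3+O(z^4).
\]

\begin{example}[Order two]
Take $\alpha=1$ and $\beta(\zeta)=\frac52\zeta-2\zeta^2+\frac12\zeta^3$. Then $\beta(e^{-z})=1+O(z^2)$ and
\[
\Ima\beta(e^{i\theta})=2\sin\theta\,(1-\cos\theta)^2 .
\]
The triple is admissible of order two with $M=2$. Since $J=1$, any $\gamma>4$ may be used. Each step needs exactly one wall solve and one fluid solve. The error in \eqref{errL2} is $O(\tau^2+h^{r+1})$ for every $r\ge1$, including the MINI element.
\end{example}

\begin{example}[Order three]
Take
\[
\alpha(\zeta)=1-\tfrac1{12}(1-\zeta^2)^2,\qquad\beta(\zeta)=3\zeta-\tfrac{10}3\zeta^2+\tfrac53\zeta^3-\tfrac13\zeta^4 .
\]
Both $\alpha(e^{-z})$ and $\beta(e^{-z})$ equal $1-\frac13z^2+O(z^3)$. On the unit circle, $\Rea\alpha\ge\frac23$ and
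\[
\Ima\beta(e^{i\theta})=\tfrac43(\sin\theta-\sin2\theta)(1-\cos\theta)^2 .
\]
The triple is admissible of order three with $M=\frac83$. Since $J=2$, any $\gamma>128/9$ may be used. With the lowest-order Taylor--Hood element, the error in \eqref{errL2} is $O(\tau^3+h^3)$.
\end{example}

\section{Conclusion}

We have constructed loosely coupled schemes of every order for \eqref{model} that are unconditionally stable and need one fluid solve per step. In the setting and the norms of \cite{LSXY}, they improve the rate $O(\tau+h^{r+1})$ for $r\ge2$ to $O(\tau^{r+1}+h^{r+1})$ for all $r\ge1$. The energy estimate uses only the symmetry and nonnegativity of the elastic form, and it holds uniformly in the density ratio and the viscosity.

The error estimate, like that of \cite{LSXY}, requires a smooth solution and a wall without boundary, and it does not cover the pressure. Its constant depends on the physical parameters and on $\gamma$; we have not studied its size numerically. We do not know whether the term $\tau^2h^{r-1}$ can be removed when $k>r+1$.

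\appendix
\section{Proof of Proposition \ref{prop:exist}}

Let $\nu=\lfloor k/2\rfloor+1$, so that $2\nu-1\ge k$.

\emph{The polynomial $\delta$.} Write $(2-\zeta-\zeta^{-1})^\nu=\sum_jc_{\nu,j}\zeta^j$, where $c_{\nu,j}=(-1)^j\binom{2\nu}{\nu+j}$. Put
\[
\delta(\zeta)=\frac1{2c_{\nu-1,0}}\Big(c_{\nu,0}+2\sum_{j=1}^\nu c_{\nu,j}\zeta^j\Big).
\]
Then
\begin{equation}\label{sym}
\delta(\zeta)+\delta(\zeta^{-1})=\frac{(2-\zeta-\zeta^{-1})^\nu}{c_{\nu-1,0}} .
\end{equation}
In particular $\delta(1)=0$, and $\Rea\delta(\zeta)=|1-\zeta|^{2\nu}/(2c_{\nu-1,0})$ on the unit circle. From $c_{\nu,j}=2c_{\nu-1,j}-c_{\nu-1,j-1}-c_{\nu-1,j+1}$ we get $\sum_{j\ge1}jc_{\nu,j}=-c_{\nu-1,0}$, so $\delta'(1)=-1$.

Thus $g(z)=\delta(e^{-z})/z$ is entire, has real Taylor coefficients, and satisfies $g(0)=1$. By \eqref{sym}, $g(z)-g(-z)=O(z^{2\nu-1})$. The Taylor polynomial $G$ of $g$ of degree $2\nu-2$ is therefore even, and $g-G=O(z^k)$.

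\emph{The polynomial $\beta$.} Let $\beta(\zeta)=\sum_{j=1}^{2\nu}\beta_j\zeta^j$, where the coefficients solve the Vandermonde system
\[
\sum_{j=1}^{2\nu}\beta_j(-j)^l=G^{(l)}(0),\qquad0\le l\le2\nu-1 .
\]
Then $\beta(0)=0$ and $\beta(e^{-z})=G(z)+O(z^{2\nu})$. Since $G$ is real on the imaginary axis, $\Ima\beta(e^{i\theta})=O(\theta^{2\nu})$. On the unit circle $\Rea\delta$ vanishes only at $\theta=0$, and there to order exactly $2\nu$. Hence $|\Ima\beta|\le M\Rea\delta$ for some finite $M$.

\emph{The polynomial $\alpha$.} For an integer $\ell\ge1$, let $\alpha(\zeta)=\sum_{j=0}^{k-1}a_j\zeta^{j\ell}$, where
\[
\sum_{j=0}^{k-1}a_j(-j)^l=\ell^{-l}g^{(l)}(0),\qquad0\le l\le k-1,
\]
with the convention $0^0=1$. Then $\alpha(e^{-z})=g(z)+O(z^k)$. Consequently $\alpha(1)=1$, and both relations in \eqref{order} hold. The matrix of this system does not depend on $\ell$, and the right side tends to $(1,0,\dots,0)$ as $\ell\to\infty$. Hence $(a_0,\dots,a_{k-1})\to(1,0,\dots,0)$. For $\ell$ large enough, $|\alpha-1|\le\frac12$ on the unit circle, and \eqref{pos} holds with $c_0=1/(2c_{\nu-1,0})\le\frac12$. \qed

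\section{Starting values}

\begin{lemma}
Assume (R1)--(R3) and (A1)--(A4). Each of the following choices satisfies \eqref{start}.
\begin{itemize}
\item[(a)] For $0\le j<N_0$, let $(\bu_h^j,\et_h^j)$ be the velocity and displacement obtained by applying $R_h$ to the Taylor polynomial $\sum_{l<k}\frac{t_j^l}{l!}\partial_t^l(\bu,p,\et)(0)$.
\item[(b)] Let $t_*=t_{N_0}$ and $\omega(t)=1-t/t_*$. Let $\mathbb P$ be the space of polynomials in $t$ of degree at most $k-1$ with values in $\V_h\times\Sh$. There is a unique $(\mathbf U,\mathbf H)\in\mathbb P$ such that, for all $(\bv,\bw)\in\mathbb P$,
\begin{align*}
\int_0^{t_*}\!\omega\big[m(\partial_t\mathbf U,\bv)+a_f(\mathbf U,\bv)+a_s(\mathbf H,\bv)-F(t;\bv)\big]dt+m\big(\mathbf U(0)-R_h\bu(0),\bv(0)\big)&=0,\\
\int_0^{t_*}\!\omega\,(\partial_t\mathbf H-\Phi_h\mathbf U,\bw)_\Sigma\,dt+\big(\mathbf H(0)-R_h\et(0),\bw(0)\big)_\Sigma&=0.
\end{align*}
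Take $(\bu_h^j,\et_h^j)=(\mathbf U,\mathbf H)(t_j)$ for $0\le j<N_0$.
\end{itemize}
\end{lemma}

Choice (a) needs only uncoupled stationary solves, but uses time derivatives at $t=0$. Choice (b) needs no such derivatives, at the price of one coupled solve before the time stepping begins.

\begin{proof}
Part (a) follows from Taylor's formula, \eqref{P1} and \eqref{P4}.

For (b), let $y$ be a polynomial of degree at most $k-1$ and let $\langle\cdot,\cdot\rangle$ be any symmetric nonnegative form. Integration by parts and expansion in orthogonal polynomials give
\begin{equation}\label{poly}
\begin{gathered}
\int_0^{t_*}\omega\langle\partial_ty,y\rangle\,dt+|y(0)|^2=\frac{|y(0)|^2}2+\frac1{2t_*}\int_0^{t_*}|y|^2dt\gtrsim\max_{[0,t_*]}|y|^2,\\
\int_0^{t_*}\omega|y|^2dt\gtrsim\tau\max_{[0,t_*]}|y|^2 .
\end{gathered}
\end{equation}
In the homogeneous system, take $\bv=\mathbf U$ and $\bw=K_h\Phi_h^{-1}\mathbf H$ and add the equations. The coupling terms cancel, and \eqref{poly} gives $\mathbf U=0$. The choice $\bw=\mathbf H$ then gives $\mathbf H=0$. Thus the system is uniquely solvable.

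Let $(\widetilde\bu,\widetilde\et)\in\mathbb P$ be the Taylor polynomial of $(\hu,R_h\et)$ at $t=0$, and put $(\be_u,\be_\eta)=(\widetilde\bu-\mathbf U,\widetilde\et-\mathbf H)$. By \eqref{hat}, this pair satisfies the homogeneous system with the two right sides replaced by
\[
\int_0^{t_*}\omega\,\mathcal D(t;\bv)\,dt+m\big((\hu-R_h\bu)(0),\bv(0)\big)\qquad\text{and}\qquad\int_0^{t_*}\omega\,(\bd,\bw)_\Sigma\,dt,
\]
where
\begin{align*}
\mathcal D(t;\bv)&=\mathcal R(t;\bv)+m(\partial_t(\widetilde\bu-\hu),\bv)+a_f(\widetilde\bu-\hu,\bv)+a_s(\widetilde\et-R_h\et,\bv),\\
\bd&=\br+\partial_t(\widetilde\et-R_h\et)-\Phi_h(\widetilde\bu-\hu).
\end{align*}
By \eqref{Rbound}, \eqref{P3}, \eqref{P4} and \eqref{star2}, on $[0,t_*]$ we have
\[
|\mathcal D(t;\bv)|\lesssim\eps\|\bv\|_{H^1}+\tau^{k-1}\|\bv\|_m,\qquad\|\bd\|_*+\|\bd\|_\Sigma\lesssim\eps+\tau^{k-1}.
\]
Put $Z^2=\max_{[0,t_*]}E(\be_u,\be_\eta)+\tau\max_{[0,t_*]}a_f(\be_u,\be_u)$. Test with $\bv=\be_u$ and $\bw=K_h\Phi_h^{-1}\be_\eta$, and add. Using \eqref{poly}, \eqref{P3}, Korn's inequality and $t_*=N_0\tau$, we obtain $Z^2\lesssim\eps Z$. Hence $Z\lesssim\eps$. The choice $\bw=\be_\eta$ then gives
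\[
\max_{[0,t_*]}\|\be_\eta\|_\Sigma\lesssim\tau(Z+\eps+\tau^{k-1})\lesssim\eps .
\]
Finally, \eqref{P3} and \eqref{P4} give $\|\widetilde\bu-R_h\bu\|_{H^1}+\|\widetilde\et-R_h\et\|_*+\|\widetilde\et-R_h\et\|_\Sigma\lesssim\eps$ on $[0,t_*]$. The triangle inequality proves \eqref{start}.
\end{proof}

\end{document}
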